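\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp bounds on the scale-free scaling and small-world effect of Sierpinski networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deterministic, random and evolutionary Sierpinski networks differ only in the order in which triangles are filled. We consider all filling rules that treat the three corners of a triangle alike. For these rules we determine, up to its boundary, the set of values that the degree exponent $\gamma$, the clustering coefficient $C$ and the ratio $\ell$ of average path length to $\ln N$ can take together. It is given by $\gamma\ge1+\ln3/\ln2$, $0.5563\ldots\le C\le0.5744\ldots$ and $\ell\ge4(\gamma-2)/[9(\gamma-1)\ln(3/2)]$. The deterministic network is extremal for all three quantities. We also introduce a growth model with general, corner-dependent waiting times that contains the three known networks. Its limiting degree distribution, clustering coefficient and average path length are derived rigorously, and its exponent takes every value in $(2,\infty)$, which is all that planarity allows. For the evolutionary network with parameter $q$ we obtain $\ell=4q/[3(1+2q)\ln(1+2q)]$ and prove that $C$ increases strictly with $q$.
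\end{abstract}

\section{Introduction}

Many natural and technological networks~\cite{AB,Ne} combine a power-law degree distribution~\cite{BA} with high clustering and a short average path length (APL)~\cite{WS}. Recursive constructions are useful models of this combination because they can often be solved. It is natural to ask which of their features are forced by the recursion and which depend on the order in which it is carried out.

The Sierpinski gasket gives rise to a deterministic Sierpinski network (DSN)~\cite{DSN} and a random one (RSN)~\cite{RSN}. Guan, Wu, Zhang, Zhou and Wu~\cite{ESN} connected them by evolutionary Sierpinski networks (ESNs) with a parameter $q$. Replacing degrees by their means, they found the exponent $\gamma=1+\ln(1+2q)/\ln(1+q)$, which lies between
\[
\gamma_0=1+\frac{\ln3}{\ln2}
\]
and $3$. They predicted a logarithmic APL without finding its constant, stated that clustering grows with $q$, and asked for the mechanism relating clustering to the exponent.

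Comellas, Rozenfeld and ben-Avraham~\cite{CRA} showed by examples that the updating rule can change the exponent of a recursive network. Other planar families with adjustable parameters appear in Refs.~\cite{EAN,HBB,TKS}. The closest rigorous work concerns Apollonian networks. Albenque and Marckert~\cite{AM} found typical distances in the random version. Kolossv\'ary, Komj\'athy and V\'ag\'o~\cite{KKV} proved central limit theorems for distances in the random and evolving versions, and obtained the degree law when the filling probability tends to zero. All these papers analyze particular rules.

Here we treat all symmetric rules at once. We show that the degree distribution always lies, in convex order, between two explicit laws, and that a light degree tail forces long paths. Theorem~\ref{th1} states that the resulting bounds are essentially the only constraints on the three characteristics. Theorem~\ref{th2} solves a growth model that extends the exponent range of the ESNs to $(2,\infty)$ and gives the exact APL constant. Coding triangles by words is borrowed from Refs.~\cite{AM,KKV}, and the use of general branching processes for growing networks follows Refs.~\cite{RTV,HJ}.

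\section{Brief introduction to Sierpinski networks and their coding}

Start from an active triangle whose nodes have colors $1,2,3$. To \emph{fill} an active triangle with corners $x_1,x_2,x_3$, add nodes $y_1,y_2,y_3$, where $x_i$ and $y_i$ have color $i$, and join $y_i$ to $x_j$ and $y_j$ for all $j\ne i$. The filled triangle is no longer active. Its three \emph{children}, each obtained by replacing one $x_i$ by $y_i$, become active. In one step the DSN fills all active triangles, the RSN fills one chosen uniformly, and the ESN fills each independently with probability $q$.

We name triangles by words in the letters $1,2,3$. The initial triangle is $\emptyset$, the child of $u$ containing $y_i$ is $ui$, and this node $y_i$ is denoted by $[ui]$. A network is determined by the tree $\T$ of filled words. If $|\T|=n\ge1$, there are $2n+1$ active triangles, $N=3n+3$ nodes and $3N-6$ edges, and the network is maximal planar.

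Let $V$ be the set of the $3n$ nonempty words that are filled or active. They correspond to the non-initial nodes. The cumulative degree distribution $P_{\rm cum}$, the largest degree $k_{\max}$ and the average clustering coefficient $\bar C$ are taken over these nodes. The APL $L$ is the mean distance between two of them chosen independently and uniformly. Compared with the usual definitions, this changes $P_{\rm cum}$ and $\bar C$ by $O(1/N)$ and $L$ by $O(1)$.

For $w=ui$, let $Z_w$ be the number of active words $wa$ such that $a$ avoids the letter $i$. These are the active triangles containing $[w]$. Define $Z_\emptyset$ in the same way with $i=1$. A new node has four neighbors, with four edges among them. Each filling of a triangle containing it adds two neighbors, three such edges, and one unit to $Z_w$. As in Ref.~\cite{ESN}, the degree of $[w]$ is therefore $2+2Z_w$, and its clustering coefficient is $\chi(Z_w)$, where
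\begin{equation}\label{chi}
\chi(z)=\frac2{z+1}-\frac1{2z+1}.
\end{equation}
On $[1,\infty)$ this function is positive and bounded. It is strictly convex, since $\chi''(z)=4(z+1)^{-3}-(z+\frac12)^{-3}>0$ there.

Distances can also be read from words. Nodes created inside a triangle are adjacent only to one another and to its corners. Fix a triangle $v$, let $\delta$ be the distance to its set of corners, and consider the filling of $v$ or of a descendant of $v$. A path from $y_i$ to a corner of $v$ passes through some $x_j$. Since $y_i$ is not adjacent to $x_i$, while $\delta(x_j)\le\delta(x_i)+1$, we have
\[
\delta(y_i)=1+\min_{j\ne i}\delta(x_j).
\]
Hence the least value of $\delta$ on the corners of $va$ depends only on the word $a$. Call it $\rho(a)$.

For nonempty $a$ there are two kinds of states. In state $\mathsf A_i$, corner $i$ has $\delta=\rho+1$ and the other two have $\delta=\rho$. In state $\mathsf B_i$, corner $i$ has $\delta=\rho$ and the other two have $\delta=\rho+1$. A first letter $i$ gives $\mathsf A_i$ with $\rho=0$. With $\{i,j,l\}=\{1,2,3\}$, further letters act by
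\begin{equation}\label{auto}
\mathsf A_i\xrightarrow{\;i\;}\mathsf A_i,\qquad
\mathsf A_i\xrightarrow{\;j\;}\mathsf B_l,\qquad
\mathsf B_l\xrightarrow{\;i\text{ or }j\;}\mathsf B_l,\qquad
\mathsf B_l\xrightarrow{\;l\;}\mathsf A_l .
\end{equation}
The last transition raises $\rho$ by one, and the others leave it unchanged.

Now write two words of $V$ as $u=va$ and $w=va'$, where $v$ is their longest common prefix. The graph distance satisfies
\begin{equation}\label{dist}
\bigl|d([u],[w])-\rho(a)-\rho(a')\bigr|\le3 .
\end{equation}
For the upper bound, go from triangle $u$ to $v$ to $w$ along shortest paths, using at most one extra edge in each triangle. For the lower bound, note that $\delta([u])\ge\rho(a)$ and $\delta([w])\ge\rho(a')$. If $a$ or $a'$ is empty, one of the two nodes is a corner of $v$ and we are done. Otherwise any path visits a corner of the child of $v$ leading to $u$ and then a corner of the child leading to $w$, and these corners have $\delta\le1$.

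The same reasoning gives $\rho(a)\le\rho(va)\le\rho(a)+|v|+1$, so that
\begin{equation}\label{dist2}
\bigl|d([u],[w])-\rho(u)-\rho(w)\bigr|\le2|v|+5 .
\end{equation}

\section{General growth rules and their algorithm}

We call a random filling rule \emph{symmetric} if the law of $\T$ is unchanged by permuting the three subtrees below any word. Equivalently, given the unlabeled \emph{shape} of $\T$, the letters are assigned to the children of the filled triangles by independent uniform permutations. The shape itself is arbitrary. This class contains the DSN, RSN and ESN. It also contains rules with time-dependent or random $q$, and rules that depend on the age or depth of a triangle.

Our second class is defined by an algorithm. Let $T_1,T_2,T_3$ be random times in $(0,\infty]$, each finite with probability greater than $1/2$. Fill the initial triangle at time $0$. When $u$ is filled, its child $ui$ waits an independent time distributed as $T_i$ and is then filled. Let $\T_t$ be the tree at time $t$. We call the result a \emph{waiting-time network}. It is symmetric when the $T_i$ have the same law. Constant, exponential and geometric times give the DSN, the RSN in continuous time, and the ESN with its clock started at the first filling.

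Put $g_i(s)=\E e^{-sT_i}$. For $J\subseteq\{1,2,3\}$ with $|J|\ge2$, let $\lambda_J>0$ solve $\sum_{i\in J}g_i(\lambda_J)=1$. Let $Y_J(t)$ count the words of $\T_t$ with all letters in $J$, and set $Y_J(t)=0$ for $t<0$. We write $\lambda$ for $\lambda_{\{1,2,3\}}$, and $\lambda_i,Y_i$ for the case in which only the letter $i$ is omitted. Note that $\lambda_i<\lambda$. Finally, put
\[
p_i=g_i(\lambda),\qquad \mu=\sum_i\E\bigl[T_ie^{-\lambda T_i}\bigr],
\]
and let $\zeta$ be an independent exponential time of rate $\lambda$.

Each $Y_J$ is a supercritical general branching process with a bounded number of children. We use two consequences of the strong law for such processes, due to Nerman~\cite{Ner} in the non-lattice case and Gatzouras~\cite{Gat} in the lattice case (see also Ref.~\cite{HJ}).
\begin{itemize}
\item[(F1)] With positive probability $Y_J$ is unbounded. Almost surely on this event, $e^{-\lambda_Jt}Y_J(t)$ stays between two positive random constants for $t\ge0$.
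\item[(F2)] Almost surely on the event that growth never stops, the distribution of the subtree $\{a:ua\in\T_t\}$ at a uniformly chosen $u\in\T_t$ converges to the law of $\T_\zeta$.
\end{itemize}
In particular, $\ln N=\lambda t+O(1)$ when growth never stops.

We also need moment bounds. Let $(\xi_j,\tau_j)$ be independent pairs with $\Prob(\xi_j=i,\tau_j\in dx)=e^{-\lambda_Jx}\Prob(T_i\in dx)$ for $i\in J$, and let $S_j=\tau_1+\dots+\tau_j$. Summing over words gives the usual many-to-one identity: for $f\ge0$,
\begin{equation}\label{many}
\E\sum_{u\in\T_t,\ u\text{ over }J}f(u)=\E\sum_{j\ge0:\,S_j\le t}e^{\lambda_JS_j}f(\xi_1\cdots\xi_j).
\end{equation}
Since $\tau_j>0$, the number of points $S_j$ in a unit interval has moments of all orders, bounded uniformly over intervals. Taking $f=1$ proves the case $r=1$ of
\begin{equation}\label{mom}
\E\,Y_J(t)^r\le K_re^{r\lambda_Jt},\qquad r=1,2,\dots
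\end{equation}
For $r\ge2$, count only words of length at most $h$, and let $M_h<\infty$ be the corresponding supremum of $e^{-r\lambda_Jt}\E Y_J(t)^r$ over $t\ge0$. Expand the $r$th power of $Y_J(t)=1+\sum_{i\in J}Y_J^{(i)}(t-T_i)$, whose terms are independent. By induction on $r$ the mixed terms are $O(e^{r\lambda_Jt})$. Thus $M_{h+1}\le M_h\sum_{i\in J}g_i(r\lambda_J)+O(1)$. The sum is less than one, so $M_h$ is bounded and Eq.~(\ref{mom}) follows.

\section{Relevant characteristics under a symmetric rule}

In this section $n$ is fixed and $\av{\cdot}$ denotes expectation under a symmetric rule. We argue for a fixed shape, regarding triangles as vertices of the shape and their words as random. The final inequalities are linear or convex, so they survive averaging over shapes.

\subsection{Degree distribution}

By symmetry, $Z_w$ is distributed as the number of active triangles reached from $w$ when every filled triangle independently discards one child at random. Thus $Z_w=1$ for active $w$, and for filled $w$
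\begin{equation}\label{rec}
Z_w\overset{d}{=}Z_{w'}+Z_{w''},
\end{equation}
where $\{w',w''\}$ is a uniformly chosen pair of children of $w$.

Let $\varphi\ge0$ be convex on $[1,\infty)$, with at most linear growth. We bound
\[
\bar\varphi=\frac1{3n}\sum_{w\in V}\av{\varphi(Z_w)}
\]
by constructing two potentials whose sums over the tree telescope.

The first is the convex function $\Phi(z)=\sum_{j\ge0}3^{-j}\varphi(2^jz)$. It obeys $\frac13\Phi(2z)=\Phi(z)-\varphi(z)$ and $\Phi(x+y)\le\frac12\Phi(2x)+\frac12\Phi(2y)$. Each child belongs to the pair in Eq.~(\ref{rec}) with probability $2/3$. Hence, for filled $w$,
\[
\av{\Phi(Z_w)}\le\sum_{w'\text{ child of }w}\av{\Phi(Z_{w'})-\varphi(Z_{w'})}.
\]
On summing over filled $w$, the terms in $\Phi$ cancel except at the initial triangle and the active ones. We get
\begin{equation}\label{up}
3n\bar\varphi\le(2n+1)\Phi(1)-\av{\Phi(Z_\emptyset)} .
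\end{equation}
Equality holds for the complete tree, that is, for the DSN.

The second is the convex function $\Psi(z)=\sum_{j\ge0}(2/3)^j\varphi(z+j)$. It obeys $\frac23\Psi(z+1)=\Psi(z)-\varphi(z)$. For $x,y\ge1$, convexity gives $\Psi(x+y)\ge\Psi(x+1)+\Psi(y+1)-\Psi(2)$, with equality if $x=1$ or $y=1$. Hence
\[
\av{\Psi(Z_w)}\ge\sum_{w'\text{ child of }w}\av{\Psi(Z_{w'})-\varphi(Z_{w'})}-\Psi(2),
\]
and summation gives
\begin{equation}\label{low}
3n\bar\varphi\ge(2n+1)\Psi(1)-n\Psi(2)-\av{\Psi(Z_\emptyset)} .
\end{equation}
Equality holds for a \emph{chain}, the shape in which no triangle has more than one filled child.

Introduce two random variables, both of mean $2$, by
\begin{align*}
&\Prob(Z^+=2^j)=2\cdot3^{-j-1}\quad(j\ge0),\\
&\Prob(Z^-=1)=\tfrac23,\qquad \Prob(Z^-=z)=\tfrac19\bigl(\tfrac23\bigr)^{z-2}\quad(z\ge2).
\end{align*}
Then $\E\varphi(Z^+)=\frac23\Phi(1)$ and $\E\varphi(Z^-)=\frac13[2\Psi(1)-\Psi(2)]$. If $\varphi$ is bounded, then $\varphi$ and $\Psi$ are nonincreasing, so $\Psi(1)\ge\Psi(Z_\emptyset)$. Therefore
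\begin{equation}\label{sand}
\E\varphi(Z^-)\le\bar\varphi\le\Bigl(1+\frac1{2n}\Bigr)\E\varphi(Z^+)
\end{equation}
for bounded $\varphi$, and the upper bound holds without this restriction. In this sense the degree distribution lies, in convex order, between those of the chain and the DSN.

Take $\varphi(x)=\max(2x/z-1,0)$ with $z\ge1$, which is at least $1$ for $x\ge z$. We have
\[
\E\varphi(Z^+)\le\frac2z\sum_{j\ge0:\,2^j>z/2}\Bigl(\frac23\Bigr)^{j+1}\le6z^{1-\gamma_0}.
\]
So, for every symmetric rule and every $n$,
\begin{equation}\label{tail}
\av{P_{\rm cum}(2+2z)}\le9z^{1-\gamma_0}.
\end{equation}
No symmetric rule has an exponent below that of the DSN.

\subsection{Clustering coefficient}

Equation~(\ref{sand}) applies to the function $\chi$ of Eq.~(\ref{chi}). It gives
\begin{equation}\label{clus}
C_-\le\av{\bar C}\le\Bigl(1+\frac1{2n}\Bigr)C_+,
\end{equation}
where
\[
C_-=\frac49+\frac19\sum_{z\ge2}\Bigl(\frac23\Bigr)^{z-2}\chi(z)\approx0.55634,\qquad
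C_+=\frac23\sum_{j\ge0}3^{-j}\chi(2^j)\approx0.57445 .
\]
By the equality cases of Eqs.~(\ref{low}) and (\ref{up}), the chain has $\av{\bar C}=C_-+O(1/n)$ and the DSN has $\bar C=C_++O(1/n)$.

\subsection{Average path length}

Let $W$ be the mean of the tree distance $|a|+|a'|$ between two independent uniform words $va,va'$ of $V$, in the notation of Eq.~(\ref{dist}).

For two given triangles of the shape, $a$ is a uniform word of given length, and so is $a'$. By Eq.~(\ref{auto}), each letter after the first raises $\rho+\frac13\mathbf 1\{\text{state of kind }\mathsf B\}$ by $2/9$ on average, whatever the current state. Thus $|\av{\rho(a)}-\frac29|a||\le\frac59$, and Eq.~(\ref{dist}) gives
\begin{equation}\label{LW}
\Bigl|\av L-\frac29W\Bigr|\le5 .
\end{equation}

We bound $W$ in two ways. First, the number of pairs with given lengths $|a|,|a'|$ is at most $3n\cdot3^{\min(|a|,|a'|)}$, since the word with the longer suffix determines $v$. The tree distance therefore equals $j$ with probability at most $3^{j/2}/n$. It is at most $j$ with probability $O(3^{j/2}/n)$, and summing over $j\le2\log_3n$ gives $W\ge2\log_3n-O(1)$. (The exact minimizers of mean distance among trees of bounded degree are known~\cite{FHRSV}.) Hence
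\begin{equation}\label{Lmin}
\av L\ge\frac4{9\ln3}\ln N-O(1).
\end{equation}
The DSN attains this bound, because there all words have length at most $\log_3(2n+1)$.

The second bound links distances to degrees. For a triangle $v$, sum $(2/3)^{|a|}$ over all filled or active triangles $va$. The result is the expected size of the random binary tree behind Eq.~(\ref{rec}), namely $2\av{Z_v}-1$. This is at most $2\av{k_{\max}}$. For $v=\emptyset$ the bound follows from Eq.~(\ref{rec}).

The word $va'$ and the length $|a'|$ determine $v$, and $\sum_{j\ge0}(1+j)^{-2}<2$. Summing over all ordered pairs in $V$, we find
\[
\sum\Bigl(\frac23\Bigr)^{|a|}\frac1{(1+|a'|)^2}\le3n\cdot2\cdot2\av{k_{\max}} .
\]
The function $(2/3)^x(1+y)^{-2}$ is convex, because its logarithm is. Both $|a|$ and $|a'|$ have mean $W/2$. Jensen's inequality and Eq.~(\ref{LW}) now give, with an absolute constant $K>0$,
\begin{equation}\label{trade}
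\av{k_{\max}}\ge\frac{3n}4\,\frac{(2/3)^{W/2}}{(1+W/2)^2}\ge KN\,\frac{(2/3)^{9\av L/4}}{(1+\av L)^2}.
\end{equation}
Under a symmetric rule, short paths cannot be had without large hubs.

\subsection{Realizable values of the three characteristics}

Let $\gamma>2$ and $\ell<\infty$. We say that a sequence of symmetric networks with $n\to\infty$ \emph{realizes} $(\gamma,C,\ell)$ if $\av{\bar C}\to C$, $\av L/\ln N\to\ell$, and there are constants $K',K''>0$ such that, for every $k\ge4$,
\[
\sup_n\av{P_{\rm cum}(k)}\le K'k^{1-\gamma},\qquad
\liminf_{n}\av{P_{\rm cum}(k)}\ge K''k^{1-\gamma}.
\]

The first of these conditions implies $\av{k_{\max}}\le\sum_k\min(1,K'Nk^{1-\gamma})=O(N^{1/(\gamma-1)})$. Equations~(\ref{tail}), (\ref{clus}) and (\ref{trade}) thus prove the first half of our main result.

\begin{theorem}\label{th1}
Every triple realized by symmetric Sierpinski networks satisfies
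\[
\gamma\ge\gamma_0,\qquad C_-\le C\le C_+,\qquad
\ell\ge\ell_0(\gamma):=\frac{4(\gamma-2)}{9(\gamma-1)\ln(3/2)} .
\]
Conversely, every triple with $\gamma\ge\gamma_0$, $C_-<C<C_+$ and $\ell\ge\ell_0(\gamma)$ is realized.
\end{theorem}

For the converse we construct a shape and assign its letters at random. Here $\asymp$ means equality up to constant factors.

Put $\alpha=\gamma-1$, and choose $b\in(3/2,3]$ with $b=\theta^\alpha$, where $\theta=2b/3>1$. Then $\ell_0(\gamma)=4/(9\ln b)$. Choose $\varepsilon\ge0$ with $\ell=(1+2\varepsilon/3)\ell_0(\gamma)$. The numbers
\[
b_j=3^{\lfloor j\log_3b\rfloor-\lfloor(j-1)\log_3b\rfloor}
\]
are $1$ or $3$, and any $h$ consecutive ones have product $\asymp b^h$.

A \emph{backbone} consists of filled triangles in generations $0,\dots,t$, where each triangle of generation $j-1$ has $b_j$ filled children. Fill the initial triangle. Below each of its three children, including that child, place a chain of $s=\lfloor\varepsilon t\rfloor$ filled triangles followed by a backbone. Finally, make one child of each last-generation triangle the root of a \emph{cap}. A cap is either a complete tree or a chain, with $m$ filled triangles in both cases. We keep $m$ fixed and let $t\to\infty$, so $N\asymp b^t$.

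\emph{Degrees.} Caps multiply the other values of $Z$ by factors between $1$ and $m+1$, and their own values are bounded. We may therefore omit them here. Let $X_h$ be $Z-1$ for a backbone triangle of generation $t-h$. Then $X_0=1$. If $b_{t-h+1}=3$, then $X_h$ is $1$ plus two independent copies of $X_{h-1}$. Otherwise it is $1$ plus one copy, which is retained with probability $2/3$.

It follows that $\E X_h\asymp\theta^h$. For $r\ge2$, induction on $r$ gives
\[
\E X_h^r\le\tfrac23b_{t-h+1}\E X_{h-1}^r+O(\theta^{rh}),
\]
and hence $\E X_h^r=O(\theta^{rh})$. Take an integer $r>\alpha$. By Markov's inequality, the expected number of backbone triangles with $Z\ge z$ is
\[
O\Bigl(\sum_hb^{t-h}\min(1,\theta^{rh}z^{-r})\Bigr)=O(b^tz^{-\alpha}).
\]
Conversely, for given $z$ choose $h$ with $\E X_h\ge2z$ and $\theta^h\asymp z$. By the Paley--Zygmund inequality, each of the $\asymp b^tz^{-\alpha}$ triangles of that generation has $Z\ge z$ with probability bounded below.

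It remains to count the three long chains. From a triangle $j$ steps above a backbone, the random binary tree reaches that backbone with probability $(2/3)^j$, and its part in the chain has a geometric tail. So the sum of $\av{Z^r}$ over the chains is $O(s+\theta^{rt})=O(\theta^{rt})$ for every $r\ge1$. Their contribution is $O(\min\{\theta^t/z,(\theta^t/z)^r\})=O(b^tz^{-\alpha})$. Both conditions on $P_{\rm cum}$ hold.

\emph{Distances.} All but $O(t)$ words lie in the three capped backbones, which have equal sizes. Within one of them a uniform word has mean depth $t+O(1)$, and the common prefix of two words has mean length $O(\sum_jb^jb^{-2j})=O(1)$. Two words lie in different backbones with probability $2/3+O(tb^{-t})$. Hence $W=2t+4s/3+O(1)$, and Eq.~(\ref{LW}) gives $\av L/\ln N\to\ell$.

\emph{Clustering.} The nodes created inside caps make up all but a fraction $O(1/m)$ of the network. Thus $\av{\bar C}=C_-+O(1/m)$ if all caps are chains, and $\av{\bar C}=C_++O(1/m)$ if all are complete. Fix $m$ so large that these values lie on opposite sides of $C$. Change the caps one at a time. Each change affects $O(m+t)$ nodes, so some mixture has $\av{\bar C}=C+o(1)$. The estimates for degrees and distances hold uniformly over mixtures. This completes the proof of Theorem~\ref{th1}.

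Symmetry cannot be dropped. If only the words $\emptyset,1,11,\dots$ are filled, then $\bar C\to\frac23\chi(1)+\frac13\chi(2)=\frac35>C_+$, and the diameter is at most $3$.

\section{Waiting-time networks and their special cases}

We now solve the model of Section~3 without assuming symmetry. Limits are taken as $t\to\infty$, conditionally on growth never stopping. This condition is automatic if some $T_i$ is always finite.

\subsection{Degree distribution and clustering coefficient}

At age $s$, a node of color $i$ has $Z=1+Y_i(s-T_i)$, with $Y_i$ independent of $T_i$. We apply (F2). Since $\Prob(\zeta\ge T_i)=p_i$, $\sum_ip_i=1$ and $\zeta$ is memoryless, the empirical law of $Z$ converges almost surely to
\begin{equation}\label{pi}
\pi(z)=\frac23\mathbf 1\{z=1\}+\frac13\sum_ip_i\,\Prob\bigl(1+Y_i(\zeta)=z\bigr).
\end{equation}
As $\chi$ is bounded, $\bar C\to\sum_z\pi(z)\chi(z)$ almost surely.

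To find the tail, write
\[
\Prob(Y_i(\zeta)\ge z)=\int_0^\infty\lambda e^{-\lambda s}\,\Prob(Y_i(s)\ge z)\,ds .
\]
By Eq.~(\ref{mom}), the last probability is at most $\min(1,K_re^{r\lambda_is}z^{-r})$. Taking $r>\lambda/\lambda_i$ shows that the integral is $O(z^{-\lambda/\lambda_i})$. By (F1) there is $\eta>0$ with $\Prob(Y_i(s)\ge\eta e^{\lambda_is})\ge\eta$ for all $s\ge0$, which gives a matching lower bound. The tail of $\pi$ is therefore $\asymp z^{-\lambda/\max_i\lambda_i}$.

\subsection{Average path length}

Consider the letters $\xi_j$ of Eq.~(\ref{many}) for $J=\{1,2,3\}$. They are independent with probabilities $p_i$, and $\E\tau_j=\mu$. Write $\rho_j=\rho(\xi_1\cdots\xi_j)$.

Observe the chain~(\ref{auto}) each time $\rho$ increases. It moves from $\mathsf A_i$ to $\mathsf A_l$ with probability $p_j/(1-p_i)$, where $j$ is the third color. By detailed balance, the stationary law of the observed color is $(1-p_i)/2$. The mean times spent in $\mathsf A_i$ and $\mathsf B_i$ are $1/(1-p_i)$ and $1/p_i$. The mean number of letters per increase is thus
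\[
\sum_i\frac{1-p_i}2\Bigl(\frac1{1-p_i}+\frac1{p_i}\Bigr)=\frac12\sum_i\frac1{p_i}.
\]
By the law of large numbers, $\rho_j/S_j\to\kappa:=2/(\mu\sum_ip_i^{-1})$ almost surely.

We transfer this to the network. Put
\[
B_t=\sum_{j:\,S_j\le t}(1+t-S_j)e^{-\lambda(t-S_j)},\qquad
D_t=\frac1t\max_{j:\,S_j\le t}\bigl(\kappa+|\rho_j-\kappa S_j|\bigr).
\]
Equation~(\ref{many}) gives
\[
\E\sum_{u\in\T_t}|\rho(u)-\kappa t|\le te^{\lambda t}\,\E[B_tD_t].
\]
We have $D_t\to0$ almost surely, and $D_t\le2\kappa+t^{-1}\#\{j:S_j\le t\}$ for $t\ge1$. By the moment bound on the number of $S_j$ in unit intervals, $B_t$ and $D_t$ have bounded fourth moments for $t\ge1$. Hence $\E[B_tD_t]\to0$. Since $0\le\rho(ui)-\rho(u)\le1$, it follows from (F1) that the mean of $\rho$ over $V$ is $\kappa t+o(t)$ in probability.

It remains to control the common prefix in Eq.~(\ref{dist2}). Let $n_v$ count the filled words that begin with $v$. The sum of the prefix lengths over all pairs in $V$ is $\sum_{v\in V}(1+3n_v)^2$. By Eq.~(\ref{mom}),
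\[
\E\sum_{v\in\T_t}n_v^2\le K_2e^{2\lambda t}\sum_{j\ge0}\Bigl(\sum_ig_i(2\lambda)\Bigr)^j=O(e^{2\lambda t}).
\]
The mean prefix length is therefore bounded in probability, and $L/t\to2\kappa$ in probability. We have proved the following.

\begin{theorem}\label{th2}
In a waiting-time network, the degree distribution converges almost surely to the law of $2+2Z$, where $Z$ has the law~(\ref{pi}), and $\bar C\to\E\chi(Z)$ almost surely. Moreover $\Prob(Z\ge z)\asymp z^{1-\gamma}$ and $L/\ln N\to\ell$ in probability, where
\[
\gamma=1+\frac{\lambda}{\max_i\lambda_i},\qquad
\ell=\frac4{\lambda\mu\,(p_1^{-1}+p_2^{-1}+p_3^{-1})}.
\]
\end{theorem}

\subsection{Special cases}

\emph{The full range of exponents.} Suppose each new triangle is filled at the next step with probability $p\in(1/2,1]$ and otherwise never. Then $\lambda=\ln3p$, $\lambda_i=\ln2p$ and $\mu=1$, so
\[
\gamma=1+\frac{\ln3p}{\ln2p},\qquad \ell=\frac4{9\ln3p}=\ell_0(\gamma).
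\]
This rule covers $[\gamma_0,\infty)$, and it lies on the optimal curve of Theorem~\ref{th1} for every $p$.

Next take $T_1=T_2=1$, and let $T_3$ be geometric with parameter $q\in(0,1]$, so that $g_3(s)=q/(e^s-1+q)$. Then $\max_i\lambda_i=\ln2$, and $x=e^\lambda$ solves $x^2-3x+2(1-q)=0$. Thus
\[
\gamma=1+\log_2\frac{3+\sqrt{1+8q}}2,
\]
which covers $(2,\gamma_0]$. Every exponent in $(2,\infty)$ is now attained. A planar network has mean degree below $6$, so its limiting degree law cannot have an exponent $\gamma\le2$.

\emph{The ESNs.} If all three times are geometric with parameter $q$, then $e^\lambda=1+2q$, $e^{\lambda_i}=1+q$ and $\mu=(1+2q)/(3q)$. Theorem~\ref{th2} proves the exponent of Ref.~\cite{ESN} and gives
\begin{equation}\label{lq}
\ell=\frac{4q}{3(1+2q)\ln(1+2q)} .
\end{equation}
Since $x\ln x$ is strictly convex, $\ell$ decreases strictly in $q$, from $2/3$ to $4/(9\ln3)$. This accounts for the trend seen numerically in Ref.~\cite{ESN}. Exponential times give $\gamma=3$ and $\ell=2/3$ for the RSN directly.

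In the ESN one step changes $Z$ to $Z+\mathrm{Bin}(Z,q)$. Let $P_q$ be the corresponding transition operator. The integer part of $\zeta$ is geometric, so the limiting law is
\begin{equation}\label{piq}
\pi_q=\frac{2q}{1+2q}\sum_{j\ge0}\frac{\delta_1P_q^j}{(1+2q)^j},
\qquad\text{or}\qquad (1+2q)\pi_q=2q\delta_1+\pi_qP_q ,
\end{equation}
where $\delta_1$ is the unit mass at $1$. The exact clustering coefficient is $C(q)=\pi_q\chi$. Equation~(10) of Ref.~\cite{ESN} evaluates $\chi$ at the mean of $Z$ for each age. By Jensen's inequality, its limit is strictly smaller than $C(q)$ for $0<q<1$.

Finally we compare different $q$ by comparing generators, a standard method for stochastic orders~\cite{MS}. Put $G_q=(P_q-I)/q$. Equation~(\ref{piq}) says that $\pi_q(2F-G_qF)=2F(1)$ for every bounded $F$. For a bounded convex $\varphi$, the function
\[
F=q\sum_{j\ge0}(1+2q)^{-j-1}P_q^j\varphi
\]
solves $2F-G_qF=\varphi$. Hence, for $q'>q$,
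\begin{equation}\label{comp}
\pi_{q'}\varphi-\pi_q\varphi=\pi_{q'}(G_{q'}F-G_qF).
\end{equation}

The operator $P_q$ preserves convexity. Indeed, the second difference of $P_q\varphi$ is an average of terms $\varphi(x+y+y')-\varphi(x+y)-\varphi(x+y')+\varphi(x)\ge0$ with $y,y'\in\{1,2\}$. So $F$ is convex, and strictly so if $\varphi$ is. For $z\ge2$,
\[
\frac{d^2}{dp^2}P_pF(z)=z(z-1)\,\E\,\Delta^2F\bigl(z+\mathrm{Bin}(z-2,p)\bigr)\ge0,
\]
where $\Delta^2$ is the forward second difference. For $z=1$ the function $P_pF(z)$ is linear in $p$. The slope $G_pF(z)$ is therefore nondecreasing in $p$. The right side of Eq.~(\ref{comp}) is thus nonnegative, and it is positive for strictly convex $\varphi$.

All $\pi_q$ have mean $2$ by Eq.~(\ref{piq}), so the degree law increases with $q$ in convex order. In particular, $C(q)$ is strictly increasing. As $q\to0$, Eq.~(\ref{piq}) gives $(z+2)\pi(z)=(z-1)\pi(z-1)+2\cdot\mathbf 1\{z=1\}$. Its solution is the RSN law $4/[z(z+1)(z+2)]$ of Ref.~\cite{RSN}, so $C(q)$ rises from $0.5674$ to $C_+$.

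This supplies the mechanism asked for in Ref.~\cite{ESN}. Raising $q$ spreads the degree distribution while keeping its mean. Both the expected excess of the degree over any threshold and the clustering coefficient are averages of convex functions, so they rise together.

\section{Conclusions}

We have determined which combinations of degree exponent, clustering coefficient and APL constant are possible for Sierpinski networks with a symmetric filling rule. The DSN has the smallest exponent, the largest clustering coefficient and the shortest paths, and a larger exponent forces a longer APL by a sharp amount. Waiting-time networks extend the ESNs to every exponent above $2$, with all three characteristics given exactly.

The degree bound carries over to Apollonian networks. There, filling $u$ creates a single node of degree $Z_{u1}+Z_{u2}+Z_{u3}$. A convex function $\varphi$ of this sum is at most the mean of the three values $\varphi(3Z_{ui})$. By Eq.~(\ref{sand}), the deterministic Apollonian network is again extremal among symmetric rules.

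Two questions are left open. We have not classified the triples on the boundary faces $C=C_\pm$, nor described the realizable triples for rules without symmetry.

\begin{thebibliography}{99}
\bibitem{AB} R. Albert and A.-L. Barab\'asi, Rev. Mod. Phys. {\bf 74}, 47 (2002).
\bibitem{Ne} M. E. J. Newman, SIAM Rev. {\bf 45}, 167 (2003).
\bibitem{BA} A.-L. Barab\'asi and R. Albert, Science {\bf 286}, 509 (1999).
\bibitem{WS} D. J. Watts and S. H. Strogatz, Nature {\bf 393}, 440 (1998).
\bibitem{DSN} Z. Z. Zhang, S. G. Zhou, T. Zou, L. C. Chen, and J. H. Guan, Eur. Phys. J. B {\bf 60}, 259 (2007).
\bibitem{RSN} Z. Z. Zhang, S. G. Zhou, Z. Su, T. Zou, and J. H. Guan, Eur. Phys. J. B {\bf 65}, 141 (2008).
\bibitem{ESN} J. Guan, Y. Wu, Z. Zhang, S. Zhou, and Y. Wu, arXiv:0903.3997 (2009).
\bibitem{CRA} F. Comellas, H. D. Rozenfeld, and D. ben-Avraham, Phys. Rev. E {\bf 72}, 046142 (2005).
\bibitem{EAN} Z. Z. Zhang, L. L. Rong, and S. G. Zhou, Phys. Rev. E {\bf 74}, 046105 (2006).
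\bibitem{HBB} G. Haslett, S. Bullock, and M. Brede, arXiv:1602.03774 (2016).
\bibitem{TKS} M. V. Tamm, D. G. Koval, and V. I. Stadnichuk, arXiv:2106.01321 (2021).
\bibitem{AM} M. Albenque and J.-F. Marckert, Electron. J. Probab. {\bf 13}, 1624 (2008).
\bibitem{KKV} I. Kolossv\'ary, J. Komj\'athy, and L. V\'ag\'o, Adv. Appl. Probab. {\bf 48}, 865 (2016).
\bibitem{RTV} A. Rudas, B. T\'oth, and B. Valk\'o, Random Struct. Algorithms {\bf 31}, 186 (2007).
\bibitem{HJ} C. Holmgren and S. Janson, Probab. Surveys {\bf 14}, 53 (2017).
\bibitem{Ner} O. Nerman, Z. Wahrsch. Verw. Gebiete {\bf 57}, 365 (1981).
\bibitem{Gat} D. Gatzouras, Adv. Appl. Probab. {\bf 32}, 720 (2000).
\bibitem{FHRSV} M. Fischermann, A. Hoffmann, D. Rautenbach, L. Sz\'ekely, and L. Volkmann, Discrete Appl. Math. {\bf 122}, 127 (2002).
\bibitem{MS} A. M\"uller and D. Stoyan, {\em Comparison Methods for Stochastic Models and Risks} (Wiley, Chichester, 2002).
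\end{thebibliography}

\end{document}
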